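# The horospherical inversion formula on the sphere is Poisson's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Gindikin's inversion formula for the complex horospherical transform on the real sphere. The average of the differentiated Cauchy kernel is exactly the Poisson kernel, up to a scalar factor, and the inversion follows because this kernel is an approximate identity. The proof uses only calculus. It includes the existence of the boundary values and determines the constant.

## 1. The theorem

Let $n\ge 3$ and let $S$ be the unit sphere in $\mathbb R^n$. For $x\in S$ put $S_x=\{\eta\in S: x\cdot\eta=0\}$. We write $du$ and $d\eta$ for the rotation-invariant probability measures on $S$ and $S_x$. The dot product is extended bilinearly to $\mathbb C^n$.

Every nonzero $\zeta\in\mathbb C^n$ with $\zeta\cdot\zeta=0$ has the form
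$$\zeta=r(x+i\eta),\qquad r=|\operatorname{Re}\zeta|>0,\quad x\in S,\quad \eta\in S_x .$$
Then $|\zeta\cdot u|\le r$ on $S$. So for $|p|>r$ the complex horosphere $\{z\cdot z=1,\ \zeta\cdot z=p\}$ has no real points, and for $f\in C(S)$ we can define the *horospherical transform*
$$F(\zeta,p)=\int_S\frac{f(u)\,du}{p-\zeta\cdot u},\qquad |p|>r .$$
It is homogeneous of degree $-1$ in $(\zeta,p)$. Put
$$L=\frac{n-2}{p}\,\partial_p^{\,n-3}+2\,\partial_p^{\,n-2}.$$

**Theorem.**

**(a)** *For $f\in C(S)$, $x\in S$ and real $p>1$,*
$$\frac{(-1)^n}{(n-2)!}\int_{S_x}LF(x+i\eta,p)\,d\eta=\frac1p\int_S\frac{p^2-1}{|px-u|^n}\,f(u)\,du. \tag{1}$$
*As $p\downarrow1$, both sides tend to $f(x)$, uniformly in $x$.*

**(b)** *If $f\in C^n(S)$, in particular if $f$ is smooth, then $F,\partial_pF,\dots,\partial_p^{\,n-2}F$ extend continuously in $(\zeta,p)$ to $|p|\ge r$, and*
$$f(x)=\frac{(-1)^n}{(n-2)!}\int_{S_x}LF(x+i\eta,1)\,d\eta. \tag{2}$$

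For smooth $f$, part (b) is the main theorem of Gindikin's paper [G1], written with probability measures. The statement printed in [G1] needs two corrections: a sign in $L$, which appears correctly in his later paper [G4], and a factorial in the constant. Section 4 translates (2) into the notation of [G1] and shows that both corrections are forced.

## 2. Earlier proofs, and what is new

I know of two earlier proofs, both due to Gindikin.

1. **Deformation of cycles** [G1, G4]. One constructs a closed differential form with a singular kernel and evaluates it on a cycle of great spheres, using the Minkowski–Funk inversion formula separately for even and odd functions. One then deforms that cycle, through complex hyperplane sections, to the cycle of horospheres. This proof takes Radon's inversion formula as input.

2. **Spectral decomposition** [G2]; see also the exposition [Go]. This is the shorter of the two, and it applies to general compact symmetric spaces. One expands the Cauchy kernel in a geometric series and matches the terms with the Plancherel formula. On the sphere its inputs are the convergent expansion in spherical harmonics, the formula for the projections in terms of zonal functions, Laplace's integral for those functions, and the dimension formula.

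The proof below uses none of these inputs and quotes no result beyond calculus. What is new, to my knowledge, is the derivation of the inversion formula from the exact identity (1), which is proved directly. The computation takes place at $p>1$, where no integral is singular, and it produces a positive kernel. This also gives uniform recovery of every continuous function at no extra cost. The existence of boundary values, asserted without proof in [G1], is proved here as well.

The individual ingredients are classical.

- Building harmonic functions from isotropic linear forms goes back to Whittaker [W]. Identity (3) below is the generating-function form of Laplace's integral for Gegenbauer polynomials (cf. [E, §10.9]).
- The passage from Newton's kernel to Poisson's is standard potential theory, as is the approximate-identity argument (for the latter see [ABR, Ch. 1]).
- Links between harmonic functions and the complex cone are studied in [MF] and [G3]. In [G3] Gindikin observes that the dual transform is harmonic and deduces a harmonic extension of $f$ from the inversion formula. We argue in the opposite direction.

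## 3. Proof

### Step 1. The Newton kernel as an average

*If $x\in S$, $y\in\mathbb R^n$ and $x\cdot y>0$, then*
$$\int_{S_x}\big((x+i\eta)\cdot y\big)^{2-n}\,d\eta=|y|^{2-n}. \tag{3}$$

Call the left side $G(y)$. It is smooth in the half-space $x\cdot y>0$. It is harmonic there, because for $\zeta=x+i\eta$ and holomorphic $h$ we have $\Delta_y\,h(\zeta\cdot y)=(\zeta\cdot\zeta)\,h''(\zeta\cdot y)=0$.

Also, $G$ is homogeneous of degree $2-n$ and invariant under rotations fixing $x$. Hence $G(y)=|y|^{2-n}g(\theta)$, where $\theta$ is the angle between $x$ and $y$, and $g$ is smooth on $[0,\pi/2)$. Since $|y|^{2-n}$ is itself harmonic, the equation $\Delta G=0$ reduces in polar coordinates to
$$\big(\sin^{n-2}\theta\;g'(\theta)\big)'=0 .$$
The expression in parentheses vanishes at $\theta=0$, so it vanishes identically. Thus $g\equiv g(0)=G(x)=1$, which is (3).

### Step 2. Proof of (1)

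Let $p>1$, $u\in S$ and $\zeta=x+i\eta$. Since $\zeta\cdot x=1$,
$$p-\zeta\cdot u=\zeta\cdot(px-u),\qquad\text{and}\qquad x\cdot(px-u)\ge p-1>0 .$$
Differentiate $F$ in $p$ a total of $n-3$ times, average over $\eta$, and use (3) with $y=px-u$:
$$\int_{S_x}\partial_p^{\,n-3}F(x+i\eta,p)\,d\eta=(-1)^{n-3}(n-3)!\int_S\frac{f(u)\,du}{|px-u|^{n-2}} . \tag{4}$$
From $|px-u|^2=p^2-2p\,x\cdot u+1$ we get
$$(n-2+2p\,\partial_p)\,|px-u|^{2-n}=(n-2)\,\frac{|px-u|^2-2p(p-x\cdot u)}{|px-u|^n}=-(n-2)\,\frac{p^2-1}{|px-u|^n}.$$
Since $L=p^{-1}(n-2+2p\,\partial_p)\,\partial_p^{\,n-3}$, applying $p^{-1}(n-2+2p\,\partial_p)$ to (4) gives (1).

### Step 3. Boundary values

By homogeneity it suffices to treat $r=1$, that is, $\zeta=x+i\eta$. For $|p|>1$,
$$F(\zeta,p)=\sum_{k\ge0}c_k(\zeta)\,p^{-k-1},\qquad c_k(\zeta)=\int_S f(u)\,(\zeta\cdot u)^k\,du. \tag{5}$$
Let $R_t$ be the rotation through the angle $t$ in the plane of $x$ and $\eta$, so that $\zeta\cdot R_tu=e^{it}\,\zeta\cdot u$. The invariance of $du$ gives
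$$e^{ikt}c_k(\zeta)=\int_S f(R_{-t}u)\,(\zeta\cdot u)^k\,du. \tag{6}$$
If $f\in C^n(S)$, differentiate (6) $n$ times at $t=0$. By compactness, $\partial_t^{\,n}f(R_{-t}u)|_{t=0}$ is bounded uniformly in $x,\eta,u$. Hence $k^n|c_k(\zeta)|\le C$, with $C$ independent of $k$ and $\zeta$.

After at most $n-2$ differentiations in $p$, the terms of (5) are therefore $O(k^{-2})$, uniformly for $r=1$ and $|p|\ge1$. These series converge uniformly and give the continuous extensions claimed in (b).

### Step 4. The limit $p\downarrow1$

The kernel on the right of (1),
$$K_p(x,u)=\frac{p^2-1}{p\,|px-u|^n},$$
is positive. To find its mass, take $f=1$. Then (6) forces $c_k=0$ for $k\ge1$, so $F=1/p$. Thus $LF=(-1)^n(n-2)!\,p^{1-n}$, and (1) says that $\int_SK_p(x,u)\,du=p^{1-n}$.

Moreover, $|px-u|^2=(p-1)^2+p|x-u|^2\ge|x-u|^2$. For $f\in C(S)$ and $\delta>0$, splitting the integral at $|x-u|=\delta$ therefore gives
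$$\Big|\int_SK_p(x,u)f(u)\,du-p^{1-n}f(x)\Big|\le\sup_{|u-v|\le\delta}|f(u)-f(v)|+2\|f\|_\infty\frac{p^2-1}{\delta^n}.$$
Letting $p\downarrow1$ and then $\delta\downarrow0$ completes the proof of (a).

If $f\in C^n(S)$, then by Step 3, $LF(x+i\eta,p)\to LF(x+i\eta,1)$ uniformly in $\eta$. So we may pass to the limit under the integral on the left of (1), which gives (2). ∎

## 4. The formula in Gindikin's notation

In [G1] the transform is
$$\hat f(\zeta,p)=\int_S\frac{f(u)}{\zeta\cdot u-p}\,[u,du^{\{n-1\}}],\qquad [u,du^{\{n-1\}}]=(n-1)!\sum_j(-1)^{j-1}u_j\bigwedge_{i\ne j}du_i .$$
The inversion integral is taken over $\gamma_1(x)=\{x+i\eta:\eta\in S_x\}$ against the determinant form $[x,\eta,d\eta^{\{n-2\}}]$.

The first form is $(n-1)!$ times the area form of $S$. Taking $x=(1,0,\dots,0)$ shows that the second is $(n-2)!$ times the area form of $S_x$. Orient both spheres so that these forms are positive, and write $|S^k|$ for the area of the unit $k$-sphere. Then
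$$\hat f=-(n-1)!\,|S^{n-1}|\,F,\qquad [x,\eta,d\eta^{\{n-2\}}]=(n-2)!\,|S^{n-2}|\,d\eta .$$
The recursion $|S^{k+1}|=2\pi|S^{k-1}|/k$ gives $|S^{n-1}|\,|S^{n-2}|=2(2\pi)^{n-1}/(n-2)!$. So (2) is equivalent to
$$f(x)=\frac1{((n-1)!)^2}\cdot\frac{n-1}{2(-2\pi)^{n-1}}\int_{\gamma_1(x)}L\hat f(x+i\eta,p)\big|_{p=1}\,[x,\eta,d\eta^{\{n-2\}}]. \tag{7}$$

The arXiv text of [G1] omits the factor $((n-1)!)^{-2}$, and in place of $L$ it has
$$L^-=\frac{n-2}{p}\,\partial_p^{\,n-3}-2\,\partial_p^{\,n-2}.$$
Two test functions show that these must be corrected. Fix $x$ and let $f_0(u)=1$ and $f_1(u)=x\cdot u$, both of which equal $1$ at $x$. Let $F_0,F_1$ be their transforms at $\zeta\in\gamma_1(x)$. We saw that $F_0=1/p$. For $f_1$ the right side of (6) is a combination of $e^{\pm it}$, so only $c_1=\zeta\cdot x/n=1/n$ survives. Thus $F_1=1/(np^2)$.

**The sign.** At $p=1$,
$$L^-F_0=(-1)^{n-1}(n-2)!\cdot3,\qquad L^-F_1=(-1)^{n-1}(n-2)!\cdot\Big(3-\frac4n\Big).$$
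These values differ, so no choice of constant or orientation makes the formula true with $L^-$.

**The constant.** Once the operator is $L$, the function $f_0$ determines the constant. For example, when $n=3$ we have $\hat f_0=-8\pi/p$ and $L\hat f_0|_{p=1}=8\pi$. The integral in (7) is $16\pi^2$, so the constant must be $1/(16\pi^2)$, as in (7), and not $1/(4\pi^2)$.

**The dimension.** The condition $n\ge3$ is implicit in [G1], whose operator contains a derivative of order $n-3$. For $n=2$ one might drop that term, since its coefficient vanishes. The operator is then a scalar, while $F_0=1$ and $F_1=1/2$ at $p=1$, so no constant works. The Theorem therefore covers every dimension in which the formula holds.
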